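\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,enumitem,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tn}{\textnormal}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Ordinal covariance of Lambda-quantiles without recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

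\begin{abstract}
Bellini and Liebrich proved that the increasing homeomorphisms of $\R$ commuting with a left Lambda-quantile are those that leave its parameter $\La$ invariant. For right-continuous $\La$ of bounded variation, they identified these maps with the homeomorphisms that preserve the signed measure of $\La$, and with those that fix its support pointwise. We give a short proof of the whole result. The first part becomes a chain of three equivalences. The second follows from the invariance of the variation function of $\La$, which replaces the Poincar\'e recurrence theorem. The same tools cover infinite values and right Lambda-quantiles, and they shorten the proof of the mixture representation.

\medskip
\noindent{\em JEL Classification:} C02 $\cdotp$ D81

\noindent{\em Mathematics Subject Classification (MSC2020):} 91G70 $\cdotp$ 26A45 $\cdotp$ 60E05

\noindent{\em Keywords:} Lambda-quantiles $\cdotp$ ordinal covariance $\cdotp$ bounded variation
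\end{abstract}

\maketitle

\section{Introduction}

A classical quantile records where a distribution function first reaches a horizontal line. \cite{FMP2014} proposed to use the graph of a function $\La\colon\R\to[0,1]$ in place of that line. For a cumulative distribution function (CDF) $F$, this leads to the left and right Lambda-quantiles
\begin{equation}\label{eq:def}
Q_\La^-(F):=\inf\{F\ge\La\},\qquad Q_\La^+(F):=\inf\{F>\La\},
\end{equation}
where $\{F\ge\La\}$ abbreviates $\{t\in\R\mid F(t)\ge\La(t)\}$. Their statistical properties were examined by \cite{BPR2017}, and axioms for the case of a decreasing $\La$ were found by \cite{BP} and \cite{CMWW}.

When $\La$ is constant, these functionals commute with every increasing homeomorphism of $\R$. This property, ordinal covariance, is the basis of the characterisations of quantiles in \cite{C09} and \cite{FLW23}. \cite{BL} asked how much of it survives for a general $\La$. Write $\G(Q_\La^-)$, $\G(\La)$ and $\G(\mu_\La)$ for the groups of increasing homeomorphisms that, respectively, commute with $Q_\La^-$, leave $\La$ invariant, and preserve the signed measure $\mu_\La$ of $\La$. The result they single out as their main one, Theorems~8.7 and~8.10 of their paper, reads
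\begin{equation}\label{eq:main}
\G(Q_\La^-)=\G(\La)=\G(\mu_\La)=\{g\mid g(x)=x\text{ for all }x\in\supp(\mu_\La)\}.
\end{equation}
The first equality holds for finite $Q_\La^-$ when $\La$ is in standard representation and satisfies the attainment condition. The other two hold when $\La$ is right-continuous and has bounded variation.

Theirs is the only earlier proof we know. For the first equality, it establishes that $\G(Q_\La^-)$ is a group and that its elements preserve the half-lines on either side of the threshold at which $\La$ vanishes. It then reaches a contradiction with a two-point distribution, after inverting $g$ if necessary. For the other equalities, it transfers invariance from $\mu_\La$ to $|\mu_\La|$, constructs an open set to which no orbit returns, and applies the Poincar\'e recurrence theorem. The converse is obtained from the connected components of the complement of the support.

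We simplify this proof in two ways. First, we test the \emph{inequality} $Q_\La^-(X)\le x$, rather than the corresponding equality, on random variables $X\ge x$. The resulting criterion is valid at every $x\in\R$, including points that $Q_\La^-$ never takes as a value. The first equality in \eqref{eq:main} then follows directly, with no group property and no separate treatment of the threshold.

Second, we work with the variation function $V$ of $\La$. If $g$ leaves $\La$ invariant, it leaves $V$ invariant. Since $V$ is increasing, $V$ and therefore $\La$ are constant between $g^{-1}(x)$ and $g(x)$. Thus a point moved by $g$ is outside the support, and $g$ never has to be iterated. The two implications that close the circle take one line each.

Several ingredients are borrowed. Two-point test distributions are used in \cite{C09}, \cite{BP} and \cite{BL}. Our proof of the easy inclusion $\G(\La)\subseteq\G(Q_\La^-)$ is that of \cite{BL}. The invariance of total variation under reparametrisation is classical, and appears in their Lemma~A.2. Finally, the observation that an invariant monotone function is constant between $x$ and $g(x)$ is familiar from the study of invariant measures for group actions on the line; for that subject see \cite{Plante} and \citet[Chapter~2]{Navas}. Our contribution is the shorter argument assembled from these ingredients. It relies on no result of \cite{BL}, and the only theorem it quotes is the one needed to define $\mu_\La$.

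Section~\ref{sec:prelim} contains the definitions and the two tools. Section~\ref{sec:OC} proves \eqref{eq:main}. Section~\ref{sec:MR} applies the variation function to the mixture representation, and Section~\ref{sec:concl} concludes.

\section{Preliminaries and first properties}\label{sec:prelim}

Let $\M$ be the set of CDFs on $\R$, and let $\CL^0$ be the space of real random variables on an atomless probability space $(\Omega,\mathcal F,\P)$. For $X\in\CL^0$ with CDF $F_X$, we put $Q_\La^\pm(X):=Q_\La^\pm(F_X)$. The infima in \eqref{eq:def} are taken in $[-\infty,\infty]$, with $\inf\varnothing=\infty$. Monotonicity is meant weakly, and $\La$ is always a function from $\R$ to $[0,1]$.

\begin{definition}[Conditions on $\La$]
We say that $\La$
\begin{enumerate}[label=(\alph*)]
\item is \emph{in standard representation} if it vanishes at every $x>\inf\{\La=0\}$;
\item satisfies the \emph{attainment condition} if $F(q)\ge\La(q)$ whenever $F\in\M$ and $q=Q_\La^-(F)$ is finite;
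\item is \emph{right lower semicontinuous} if $\La(x)\le\liminf_{t\downarrow x}\La(t)$ for all $x\in\R$.
\end{enumerate}
\end{definition}

Under (a), \cite{BL} use (b) and (c) interchangeably. The next lemma accepts either, so we do not need their equivalence.

\begin{lemma}[Testing at a lower bound]\label{lem:test}
Let $\La$ be in standard representation, and suppose that it satisfies the attainment condition or is right lower semicontinuous. For all $x\in\R$ and $X\in\CL^0$ with $X\ge x$,
\[
Q_\La^-(X)\le x\quad\iff\quad\La(x)\le\P(X=x).
\]
\end{lemma}

\begin{proof}
Note that $\P(X=x)=F_X(x)$. If $\La(x)\le F_X(x)$, then $Q_\La^-(X)\le x$ by definition. If $\La(x)>F_X(x)$, then $\La(x)>0$, so standard representation gives $\La>0=F_X$ on $(-\infty,x)$. Hence $Q_\La^-(X)\ge x$, and the attainment condition excludes equality. Right lower semicontinuity excludes it too: as $F_X$ is right-continuous, $\La>F_X$ then persists on a right neighbourhood of $x$.
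\end{proof}

Our second tool is the \emph{variation function}
\begin{equation}\label{eq:V}
V(x):=\sup\Big\{\sum_{i=1}^n|\La(t_i)-\La(t_{i-1})|\ \Big|\ n\in\N,\ t_0<\dots<t_n=x\Big\},\qquad x\in\R.
\end{equation}
By definition, $\La$ has \emph{bounded variation} if $V$ is bounded. In that case, appending $y$ to the chains that end at $x$ shows that
\begin{equation}\label{eq:incr}
|\La(y)-\La(x)|\le V(y)-V(x),\qquad x<y.
\end{equation}
In particular, $V$ is increasing.

If $\La$ is right-continuous and has bounded variation, there is exactly one finite signed Borel measure $\mu_\La$ such that
\begin{equation}\label{eq:mu}
\mu_\La((-\infty,x])=\La(x)-\La(-\infty),\qquad x\in\R;
\end{equation}
see \citet[Theorem~3.29]{Fol99}. Its \emph{support} $\supp(\mu_\La)$ is the complement of the largest open set on whose Borel subsets $\mu_\La$ vanishes. If $\La$ is constant on $[a,b]$, then $(a,b)$ does not meet the support. Indeed, the signed measure $\mu_\La(\,\cdot\,\cap(a,b])$ then vanishes on every half-line $(-\infty,x]$, so it is zero by uniqueness.

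\section{Ordinal covariance}\label{sec:OC}

Let $\Scal$ be the set of increasing homeomorphisms of $\R$ onto itself. We extend each $g\in\Scal$ by $g(\pm\infty)=\pm\infty$, so that $g(\inf A)=\inf g(A)$ for every $A\subseteq\R$.

\begin{definition}[The three groups]
For $\rho\colon\CL^0\to[-\infty,\infty]$, for $\La\colon\R\to[0,1]$, and for a finite signed Borel measure $\mu$ on $\R$, set
\begin{align*}
\G(\rho)&:=\{g\in\Scal\mid\rho(g(X))=g(\rho(X))\text{ for all }X\in\CL^0\},\\
\G(\La)&:=\{g\in\Scal\mid\La\circ g=\La\},\\
\G(\mu)&:=\{g\in\Scal\mid\mu(g^{-1}(A))=\mu(A)\text{ for all Borel }A\subseteq\R\}.
\end{align*}
\end{definition}

The first half of \eqref{eq:main} is Theorem~8.7 of \cite{BL}. We state it without their finiteness assumption.

\begin{theorem}[Covariance and invariance]\label{thm:ordinal}
Let $\La$ be in standard representation, and suppose that it satisfies the attainment condition or is right lower semicontinuous. Then $\G(Q_\La^-)=\G(\La)$.
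\end{theorem}

\begin{proof}
Let $g\in\G(\La)$ and $X\in\CL^0$. From $F_{g(X)}\circ g=F_X$ and $\La\circ g=\La$ we get $\{F_{g(X)}\ge\La\}=g(\{F_X\ge\La\})$. Taking infima shows that $g\in\G(Q_\La^-)$.

Conversely, let $g\in\G(Q_\La^-)$, $x\in\R$ and $p\in[0,1]$. Put $X:=x+\ind_E$, where $\P(E)=1-p$. Then $X\ge x$ and $g(X)\ge g(x)$, and both bounds are attained with probability $p$. Using Lemma~\ref{lem:test}, covariance, and Lemma~\ref{lem:test} again,
\[
\La(x)\le p\iff Q_\La^-(X)\le x\iff Q_\La^-(g(X))\le g(x)\iff\La(g(x))\le p.
\]
As $p$ is arbitrary, $\La(g(x))=\La(x)$.
\end{proof}

The second half is their Theorem~8.10, with the same hypotheses.

\begin{theorem}[Invariance and the support]\label{thm:support}
Let $\La$ be right-continuous and of bounded variation, and let $K:=\supp(\mu_\La)$. For each $g\in\Scal$, the following are equivalent:
\begin{enumerate}[label=\tn{(\alph*)}]
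\item $g\in\G(\La)$.
\item $g\in\G(\mu_\La)$.
\item $g(x)=x$ for all $x\in K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) implies (c): The map $g$ sends the chains ending at $x$ bijectively to those ending at $g(x)$, and by (a) it preserves the sums in \eqref{eq:V}. Hence $V\circ g=V$. If $g(x)\ne x$, then $g^{-1}(x)$ and $g(x)$ lie on opposite sides of $x$; label them so that $a<x<b$. Since $V(a)=V(x)=V(b)$, the increasing function $V$ is constant on $[a,b]$. By \eqref{eq:incr} so is $\La$, whence $x\notin K$.

(c) implies (b): For Borel $A$ we have $g^{-1}(A)\cap K=A\cap K$, and $\mu_\La$ vanishes off $K$.

(b) implies (a): Take $A=(-\infty,g(x)]$. Then $g^{-1}(A)=(-\infty,x]$, and \eqref{eq:mu} gives $\La(x)=\La(g(x))$.
\end{proof}

This completes the proof of \eqref{eq:main}. The same test also applies to the right Lambda-quantile, for which standard representation is unnecessary.

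\begin{proposition}[The right Lambda-quantile]\label{prop:right}
If $\La$ is right lower semicontinuous, then $\G(Q_\La^+)=\G(\La)$.
\end{proposition}

\begin{proof}
The inclusion ``$\supseteq$'' follows as in Theorem~\ref{thm:ordinal}, with strict inequalities. For the converse, observe that $X\ge x$ entails $F_X\le\La$ on $(-\infty,x)$. For such $X$, we therefore have $Q_\La^+(X)\le x$ if $\P(X=x)>\La(x)$, and, by right lower semicontinuity, $Q_\La^+(X)>x$ if $\P(X=x)<\La(x)$.

Now let $g\in\Scal$ satisfy $\La(g(x))\ne\La(x)$ for some $x$. Choose $p$ strictly between these two numbers, and let $X=x+\ind_E$ with $\P(E)=1-p$. Exactly one of the inequalities $Q_\La^+(X)\le x$ and $Q_\La^+(g(X))\le g(x)$ holds, so $g\notin\G(Q_\La^+)$.
\end{proof}

\section{Mixture representations}\label{sec:MR}

The other result of \cite{BL} for parameters of bounded variation is their Theorem~7.1, which reduces $\La$ to an increasing function by mixing. Their proof starts from a Jordan decomposition of $\La$ and adjusts it at each discontinuity. We keep their rescaling, but the right-continuous version of $V$ supplies a suitable decomposition at once.

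\begin{theorem}[Mixture representation]\label{thm:mix}
Let $\La$ be right lower semicontinuous and of bounded variation. There are $\lambda\in(0,1]$, $G\in\M$ and an increasing $\La_{\rm inc}\colon\R\to[0,1]$ with $\La_{\rm inc}(-\infty)\le\lambda$ such that
\[
Q_\La^\pm(F)=Q_{\La_{\rm inc}}^\pm(\lambda F+(1-\lambda)G),\qquad F\in\M.
\]
Moreover, $\La_{\rm inc}$ is in standard representation whenever $\La$ is.
\end{theorem}

\begin{proof}
The function $W(x):=V(x+)-V(-\infty)$ is increasing, bounded and right-continuous, with $W(-\infty)=0$. Hence $W=cG$ for some $c\ge0$ and $G\in\M$. For $x<t<y$, \eqref{eq:incr} gives $\La(t)+V(t)\le\La(y)+V(y+)$. Taking the lower limit as $t\downarrow x$ yields $\La(x)+V(x+)\le\La(y)+V(y+)$, so $\La+W$ is increasing. Set
\[
\lambda:=\frac1{1+c},\qquad\La_{\rm inc}:=\lambda(\La+W)=\lambda\La+(1-\lambda)G.
\]
Then $\La_{\rm inc}$ is increasing and $[0,1]$-valued, and $\La_{\rm inc}(-\infty)\le\lambda$. The representation follows from the identity $\lambda F+(1-\lambda)G-\La_{\rm inc}=\lambda(F-\La)$.

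Finally, let $\La$ be in standard representation. If $\La_{\rm inc}$ has no zero, there is nothing to prove. If $\La_{\rm inc}(x)=0$, then $\La$ vanishes on $(-\infty,x]$, hence everywhere, and so $W=0$ and $\La_{\rm inc}=0$.
\end{proof}

\section{Conclusions and directions for further research}\label{sec:concl}

The description \eqref{eq:main} rests on two facts: $\La(x)$ can be read off from the event $Q_\La^-(X)\le x$ for two-point variables $X\ge x$, and every symmetry of $\La$ is a symmetry of the increasing function $V$. Table~\ref{tab:summary} shows where each is used.

\begin{table}[htpb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Statement} & \textbf{Tool} & \textbf{Here} & \textbf{\cite{BL}}\\
\midrule
$\G(Q_\La^-)=\G(\La)$ & two-point test & Thm.~\ref{thm:ordinal} & Thm.~8.7\\
$\G(\La)=\G(\mu_\La)=$ stabiliser & $V\circ g=V$ & Thm.~\ref{thm:support} & Thm.~8.10\\
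$\G(Q_\La^+)=\G(\La)$ & two-point test & Prop.~\ref{prop:right} & not stated\\
mixture representation & $\La+W$ increasing & Thm.~\ref{thm:mix} & Thm.~7.1\\
\bottomrule
\end{tabular}
\caption{The results and their proofs. ``Stabiliser'' means the pointwise stabiliser of $\supp(\mu_\La)$ in $\Scal$.}
\label{tab:summary}
\end{table}

We have not revisited the results of \cite{BL} on weak continuity and convex level sets. We also leave open their question of which subgroups of $\Scal$ equal $\G(\rho)$ for some law-invariant $\rho$. Theorem~\ref{thm:ordinal} and Proposition~\ref{prop:right} reduce the part of that question concerning Lambda-quantiles, under the stated hypotheses, to the symmetries of a single real function.

\end{document}
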